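# Zigzags between plane curves, circles, and Arnold-Liouville integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zigzag map of two circles is Arnold-Liouville integrable. We prove the converse: two analytic plane curves with a Morse distance function and a well-defined, integrable zigzag map are circles. We also obtain a converse to Bottema's zigzag porism.

## 1. Introduction

Every closing theorem invites a converse. If Poncelet's porism is read as the integrability of the billiard in an ellipse, its converse is *Birkhoff's conjecture* that no other convex table is integrable. Local versions of the conjecture were proved in [1, 11]. A recent preprint [13] proves it for smooth tables of positive curvature with a boundary collar foliated by convex caustics.

A *zigzag* between two curves is an equilateral polygon whose vertices lie alternately on one curve and the other. Bottema [5] discovered that, for two circles, whether a zigzag closes depends only on its edge length. In the plane this is equivalent to Darboux's porism on folding of quadrilaterals [6], and it remains true in space [4]. There are proofs by elliptic curves [3, 9] and by invariant measures [2]. Izosimov [10] explained both porisms by showing that the *zigzag map*, which advances a zigzag by two edges, is Arnold-Liouville integrable for two circles.

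To our knowledge, no converse is known, even for curves close to circles. The billiard results do not apply. The zigzag map of any two curves preserves the edge length, so invariant curves always exist, and the question concerns the dynamics on them.

We prove a global converse. Among analytic plane curves with a well-defined zigzag map and a Morse distance function, *the map is integrable if and only if both curves are circles* (Theorem 2.1). We assume neither symmetry nor closeness to circles. If some saddle of the distance function is the only critical point on its level, the porism alone forces circles (Theorem 5.1). We do not treat non-analytic curves, or degenerate distance functions such as that of concentric circles. Section 6 gives integrable non-circular pairs outside our hypotheses, including a circle and a limaçon.

The main step does not use integrability: every vertex of a zigzag is a *rational* differential function of the distant vertices (Theorem 3.1). Along a separatrix, the distant vertices are close to saddles, and integrability lets us continue them to complex time. All vertices then become elliptic functions, and the curves can be classified.

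Several ingredients are borrowed. Complex singularities along separatrices were used for billiards by Delshams and Ramírez-Ros [7]. Our normal form is Moser's [12]. Comparing the flows at the two ends of an orbit is the idea behind the Mather invariant, see [8]. The elimination in Lemma 3.2 is Abel's method from web geometry, see [14].

## 2. Arnold-Liouville integrability of zigzags

Let $C_a, C_b\subset\mathbb R^2$ be simple closed regular real-analytic curves. Put $\mathbb T=C_a\times C_b$ and $D(A,B)=|AB|^2$. We call the pair *admissible* if the squared distance from any point of either curve has exactly two critical points on the other curve, both non-degenerate. This condition makes the next vertex of a zigzag well defined. It is $C^2$-open, and it holds for two circles unless one passes through the center of the other.

An admissible pair has analytic involutions $\sigma(A,B)=(A',B)$ and $\tau(A,B)=(A,B')$. Here $A'$ is the second point of $C_a$ with $|A'B|=|AB|$, and $B'$ is defined likewise. The *zigzag map* $Z=\tau\circ\sigma$ preserves $D$. As in [10], it is *Arnold-Liouville integrable* if it also preserves a smooth area form on $\mathbb T$.

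**Theorem 2.1.** *Let $C_a,C_b$ be an admissible pair for which $D$ is a Morse function. Then $Z$ is Arnold-Liouville integrable if and only if $C_a$ and $C_b$ are circles.*

**Remark 2.2.** The "if" part is [10, Theorem 5.1]. For circles, the Morse condition excludes only concentric and tangent pairs. Admissibility cannot be dropped, see Section 6.

We regard the vertices of a zigzag as functions $V_j\colon\mathbb T\to\mathbb R^2$, given by
$$V_0=A,\qquad V_1=B,\qquad V_{j+2}=V_j\circ Z .$$
Let $s_j$ be the arc length parameter of $V_j$. The involutions $\rho_j=\tau Z^j$ satisfy $V_i\circ\rho_j=V_{2j-i}$ and $\rho_i\rho_j=Z^{j-i}$. Let $\Gamma_j$ be the fixed curve of $\rho_j$. In the coordinates $(s_j,s_{j+1})$, the derivatives $\partial D/\partial s_{j+1}$ and $\partial D/\partial s_j$ have simple zeros along $\Gamma_j$ and $\Gamma_{j+1}$ respectively, and no other zeros.

By a *saddle* we always mean a non-degenerate saddle of $D$.

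**Lemma 2.3.** *A saddle $p$ is a hyperbolic fixed point of $Z$. At $p$, the covectors $ds_j$ are pairwise non-proportional, the curves $\Gamma_j$ are pairwise transversal, and every $s_i$ is a coordinate on every $\Gamma_j$.*

*Proof.* Write $s=s_0$, $t=s_1$. The segment $AB$ at $p$ is a common normal, so $D_{st}=\pm2$. The differential of $\sigma$ sends $s$ to $-s-2tD_{st}/D_{ss}$, and similarly for $\tau$. Hence $\det dZ=1$ and
$$\operatorname{tr}dZ=\frac{4D_{st}^2}{D_{ss}D_{tt}}-2 .$$
Since $D_{st}^2>D_{ss}D_{tt}$, we get $|\operatorname{tr}dZ|>2$.

The reflection $d\rho_j$ fixes $ds_j$ and the tangent to $\Gamma_j$. So $s_j$ is a coordinate on $\Gamma_j$. If any other assertion failed, some $d(\rho_i\rho_j)$ with $i\ne j$ would have an eigenvalue $\pm1$. ∎

Put $Y=Z^2$. Moser's normal form [12] holds for $Y$ even without an invariant area form.

**Lemma 2.4.** *Near a saddle $p$ there are real-analytic coordinates in which*
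$$D=D(p)+xy,\qquad Y(x,y)=(\Lambda x,\ \Lambda^{-1}y),\qquad \Lambda=\Lambda(xy)>1 .$$

*Proof.* By the Morse lemma we may assume $D=D(p)+xy$. Then $Y=(xe^{\alpha},ye^{-\alpha})$, and we may assume $\alpha(0)>0$. Use the algebra norm $\|\sum v_{ij}x^iy^j\|=\sum|v_{ij}|\varepsilon^{i+j}$. For small $\varepsilon$, both $e^{-\alpha}$ and $e^{-\alpha\circ Y^{-1}}$ have norm less than $1$.

Split a series as $v=v_++v_0+v_-$ according to the sign of $i-j$. Then $\Theta v=v_+\circ Y^{-1}+v_-\circ Y$ is a contraction, so we can solve $v-\Theta v=-\alpha$. The function $h=v_+\circ Y^{-1}-v_-$ satisfies $\alpha+h\circ Y-h=-v_0$. The required coordinates are $xe^h$ and $ye^{-h}$. ∎

Looking at the lowest term with $i\neq j$, we see that a $Y$-invariant power series at $p$ is a series in $xy$. Put
$$X=x\partial_x-y\partial_y,\qquad \xi_p=(\log\Lambda)\,X .$$
The time-one map of $\xi_p$ is $Y$. The involutions $\sigma,\tau$ reverse $\xi_p$. Indeed, each multiplies $\xi_p$ by a $Y$-invariant function. This is a function of $xy$, so it equals $\pm1$, and the sign is minus because the involution conjugates $Y$ to $Y^{-1}$.

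Consider a level set of $D$ whose critical points are all non-degenerate. A *separatrix* is an arc of regular points of this level joining two saddles, possibly equal. It is preserved by $Y$. If $Y$ has no fixed points on it, then $Y$ moves its points from one end $p$ to the other end $p'$. In that case $\xi_p$ and $\xi_{p'}$ extend along the separatrix by $Y$-invariance. We call the separatrix *coherent* if $Y$ has no fixed points on it and these two extensions coincide near it.

**Proposition 2.5.** *Let $C_a,C_b$ be admissible. Suppose that some level set of $D$ contains a saddle, that its critical points are non-degenerate, and that its separatrices are coherent. Then $C_a$ and $C_b$ are circles.*

This is proved in Sections 3 and 4.

*Proof of Theorem 2.1.* A Morse function on a torus has a saddle, so it suffices to show that integrability makes every separatrix $\ell$ coherent. Let $H$ be the Hamiltonian field of $D$ for the invariant area form. It commutes with $Y$, so $Y$ acts on $\ell$ as a shift along $H$. The shift is non-zero by hyperbolicity, so there are no fixed points.

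Write $\xi_p=hH$, where $h$ is smooth, non-zero and $Y$-invariant. The Taylor series of $h$ at $p$ is a series in $xy$, so the invariant function $Hh$ is flat at $p$. For $q\in\ell$, the points $Y^{-n}q$ tend to $p$ exponentially, while the derivatives of $Y^{-n}$ of any fixed order grow at most exponentially. Since $Hh=(Hh)\circ Y^{-n}$, the function $Hh$ is flat along $\ell$.

The same holds at $p'$. Hence the derivative of the analytic function $\xi_p/\xi_{p'}$ along $\xi_{p'}$ is flat on $\ell$, and so vanishes identically. Thus the ratio is constant on level curves near $\ell$. Both fields have time-one map $Y$, so the ratio is $1$. ∎

## 3. Recovering a zigzag from its ends

In this section we assume only that the pair is admissible and that $D$ has a saddle $p$.

Let $\mathcal M$ be the field of functions meromorphic in some complex neighborhood of $\mathbb T$. We say that a subfield contains $V_j$ if it contains both Cartesian coordinates $V_j^1,V_j^2$. Scalar products are extended bilinearly.

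Call a subfield $K\supset\mathbb C$ *closed* if it contains all Jacobian ratios $(df_1\wedge df_2)/(df_3\wedge df_4)$ of its elements. If $u_1,u_2\in K$ are functionally independent, this means that $K$ is stable under $\partial/\partial u_1$ and $\partial/\partial u_2$. Let $K_L$ be the closed field generated by $D$ and all $V_j$ with $|j|\ge L$. Put $F=K_0$.

**Theorem 3.1.** *For every $L$ we have $K_L=F$.*

We first show that $F$ is algebraic over $K_L$, and then that the Galois action is trivial. The vertices satisfy
$$|V_{j+1}-V_j|^2=D,\qquad dV_j^1\wedge dV_j^2=0 .\tag{1}$$
Let $e_j=V_{j+1}-V_j$, and let $\nu_j$ be the unit normal at $V_j$. Fix $m<n$. Linearizing (1) with $D$ fixed gives, for the variations $U_j$ of $V_j$,
$$\langle e_j,U_{j+1}-U_j\rangle=0\ \ (m\le j<n),\qquad d\langle\nu_j,U_j\rangle\wedge ds_j=0\ \ (m<j<n).\tag{2}$$
Near $p$ we add boundary conditions with an unknown constant $\lambda$:
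$$U_m=0,\qquad U_n=\lambda\,XV_n,\qquad d\lambda=0.\tag{3}$$

**Lemma 3.2.** *The equations $\lambda=0$ and $U_j=0$ are linear combinations of (2), (3) and their derivatives, with coefficients meromorphic at $p$.*

*Proof.* Since $XD=0$, we may define $\omega_j$ by
$$1/\omega_j=\langle e_j,XV_j\rangle=\langle e_j,XV_{j+1}\rangle .$$
Up to a non-vanishing factor, this is the product of the partial derivatives of $D$ in the coordinates $(s_j,s_{j+1})$. So $\omega_j$ has poles exactly along $\Gamma_j$ and $\Gamma_{j+1}$.

The vector $\omega_{j-1}e_{j-1}-\omega_je_j$ is orthogonal to $XV_j$, so it equals $N_j\nu_j$ for a meromorphic function $N_j$. The poles of $N_j$ lie in $\Gamma_{j-1}\cup\Gamma_j\cup\Gamma_{j+1}$. It does have a pole along $\Gamma_{j+1}$, because $\langle e_j,\nu_j\rangle\ne0$ at $p$.

By (2), $f_j=\langle\nu_j,U_j\rangle$ is a function of $s_j$. Multiplying the first equations in (2) by $\omega_j$ and adding, we get
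$$\sum_{m<j<n}N_j\,f_j(s_j)+\lambda=0 .\tag{4}$$
It suffices to derive $f_j=0$ and $\lambda=0$ from (4). The tangential components of the $U_j$ then vanish successively by (2).

Let $M$ be the vector space, over the meromorphic germs at $p$, spanned by the symbols $\lambda$ and $f_j^{(q)}$ modulo all derivatives of (4). We must show that $M=0$. The derivatives of (4) of order $q$ have leading part $\sum N_jf_j^{(q)}(ds_j)^q$. By Lemma 2.3, the powers $(ds_j)^q$ are linearly independent for $q\ge n-m$. So $M$ is finite-dimensional, and differentiation gives it a flat connection, regular near $p$ outside a curve.

Suppose that $M\neq0$. Then (4) has a non-zero holomorphic solution near any point close to $p$ and off that curve. Take such a point very close to $p$ on a generic complex line through $p$. The connection is regular on a punctured disc in this line, and each $s_j$ is a coordinate there. Normalize $s_j(p)=0$. Then each $f_j$ continues analytically along all paths in a punctured disc $0<|s_j|<\varepsilon$. Hence (4) persists along all paths near $p$ that avoid the curves $s_j=0$.

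Let $l$ be the largest index with $f_l\not\equiv0$, and continue to a generic point of $\Gamma_{l+1}$. There $N_l$ has a pole, while the $N_j$ with $j<l$ do not. So $f_l(s_l)$ vanishes along $\Gamma_{l+1}$. Since $s_l$ is a coordinate on this curve, $f_l\equiv0$, a contradiction. Thus all $f_j$ vanish, and then so does $\lambda$. Therefore $M=0$. ∎

**Corollary 3.3.** *The vertices $V_j$ with $m<j<n$ are algebraic over the closed field $K$ generated by $D,V_m,V_n$. In particular, $F$ is algebraic over every $K_L$.*

*Proof.* Let $K'$ be the closed field generated by $K$ and these vertices. Take partial derivatives with respect to two independent elements of $K$. Let $\delta$ be any derivation of $K'$ over $K$, and apply it to all derivatives of (1). The elements $\delta(\partial^\alpha V_j)$ then satisfy the same linear equations as the derivatives $\partial^\alpha U_j$ in (2), (3) with $\lambda=0$. By Lemma 3.2, $\delta=0$. In characteristic zero, an extension with no non-zero derivations is algebraic. ∎

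Let $\overline F$ be an algebraic closure of $F$, and put
$$G=\bigcup_L\operatorname{Aut}(\overline F/K_L).$$
Derivations extend uniquely to algebraic extensions, so $G$ preserves Jacobian ratios, and hence the equations (1). The maps $Z$ and $\tau$, as well as complex conjugation, induce automorphisms of $F$. Any extensions of these to $\overline F$ normalize $G$.

**Lemma 3.4.** *No element of $G$ takes $V_j$ to $V_{j+2}$.*

*Proof.* Suppose that $g$ does, and that it fixes $K_L$, where $L>|j|$. Let $K$ be the closed field generated by $D$ and $V_{-L}$. Conjugating $g$ by the $i$th power of the shift, $i\ge0$, gives an element of $G$ that fixes $K$ and takes $V_{j+2i}$ to $V_{j+2i+2}$. Composing these elements, we see that every differential polynomial $P$ over $K$ with $P(V_j)=0$ satisfies $P(V_j\circ Y^t)=0$ for all integers $t\geq0$.

In the coordinates of Lemma 2.4, put
$$\Phi_{\mu,t}(x,y)=(\beta x,\ \beta^{-1}y),\qquad \beta=\mu\,\big(\Lambda(xy)/\Lambda(0)\big)^t .$$
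Clear the denominators of $P$ at $p$. Each Taylor coefficient of $P(V_j\circ\Phi_{\mu,t})$ is then a polynomial in $\mu^{\pm1}$ and $t$. It vanishes at $(\mu,t)=(\Lambda(0)^t,t)$ for all integers $t\ge0$, and hence identically.

Differentiating in $\mu$ at $(1,0)$, we find that the linearization of $P$ at $V_j$ annihilates $XV_j$. So there is a derivation $\delta$ over $K$, commuting with differentiation, such that $\delta V_j=XV_j$. It is defined on the closed field generated by $K$ and $V_j$, with values in meromorphic germs at $p$.

By Corollary 3.3, $\delta$ extends to the vertices between $V_{-L}$ and $V_j$, and it still commutes with differentiation. Then $U_i=\delta V_i$ solves (2), (3) with $\lambda=1$. This contradicts Lemma 3.2. ∎

We now use the longest edge. Let $p_0$ be a point where $D$ is maximal. Write $s=s_0$, with $s(p_0)=0$, and let $R(s)$ be the distance from $V_0(s)$ to the farthest point of $C_b$. Near $p_0$ there are coordinates $(s,u)$ in which
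$$r:=\sqrt D=R(s)-u^2,\qquad \tau(s,u)=(s,-u).$$

Let $\mathcal P$ be the field of formal Puiseux series in $u$ whose coefficients are formal Puiseux series in $s$. It is algebraically closed and contains $\mathcal M$, so we may take $\overline F\subset\mathcal P$. Extend $\tau$ to $\mathcal P$ by $u^q\mapsto e^{\pi iq}u^q$. Let complex conjugation act on the numerical coefficients. Both preserve $\overline F$.

**Lemma 3.5.** *Let $W\in\mathcal P^2$ satisfy $|W-V_0|^2=D$ and $dW^1\wedge dW^2=0$. Then $W=V_{\pm1}$, or $\tau W=W$, or $\tau W=\overline W$.*

*Proof.* Let $T,\nu$ be the unit tangent and normal at $V_0$, with $\nu$ pointing to $V_1$ at $p_0$. Write $T'=k\nu$. Maximality gives
$$k(0)>0,\qquad R'(0)=0,\qquad R''(0)\le0 .$$
Write $W=V_0+r(\cos\phi\,T+\sin\phi\,\nu)$, where $e^{i\phi}\in\mathcal P\setminus\{0\}$. In the variables $s$ and $v=u^2$, the condition $dW^1\wedge dW^2=0$ reads
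$$(\cos\phi+R')\,\phi_v+\phi_s=\frac{\sin\phi}{r}-k .\tag{5}$$
If $e^{i\phi}$ had order $q\neq0$ in $v$, the first term would have order $-|q|-1$ and could not cancel. So $\phi=\phi_0(s)+(\text{positive powers of }v)$.

Suppose that $\cos\phi_0+R'\ne0$. The smallest non-integer exponent $q$ in $\phi$ would produce a term of order $q-1$ in (5) that cannot cancel. So all exponents are integers, and $\tau W=W$.

Now suppose that $\cos\phi_0=-R'$. Then $\sin\phi_0=\pm\sqrt{1-R'^2}$, and $\phi_0$ is real. Put
$$S=\frac{\sin\phi_0}{R}-k-\phi_0' .$$
If $S\not\equiv0$, comparison of the lowest terms in (5) gives
$$\phi=\phi_0+\phi_1v^{1/2}+\cdots,\qquad \phi_1^2=-2S/\sin\phi_0 .$$
Moreover, $\phi_0$ and $\phi_1$ determine the solution. Indeed, a first discrepancy $\Delta v^q$ with $q>1/2$ would leave the non-zero term $-(q+\frac12)\,\phi_1\Delta\sin\phi_0\,v^{q-1/2}$ in (5).

For the plus sign, $V_1$ and $V_{-1}$ are solutions with opposite non-zero values of $\phi_1$. So $S\not\equiv0$, and these are the only solutions.

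For the minus sign, we have at $s=0$
$$\phi_1^2=2S=2\big(-1/R-k+R''\big)<0 .$$
So $\phi_1$ is purely imaginary. Both $\tau$ and conjugation change its sign, and uniqueness gives $\tau W=\overline W$. ∎

*Proof of Theorem 3.1.* Let $g\in G$ fix $V_0$, and put $W=gV_1$. Suppose that $W\ne V_1$. Since $\tau$ and conjugation normalize $G$, the vector $\tau W$ lies in the $G$-orbit of $V_{-1}$, while $W$ and $\overline W$ lie in the $G$-orbit of $V_1$. Each remaining alternative of Lemma 3.5 therefore puts $V_{-1}$ and $V_1$ in the same orbit. This contradicts Lemma 3.4, so $gV_1=V_1$.

Shifting indices and interchanging the curves, we see that $gV_j=V_j$ implies $gV_{j+1}=V_{j+1}$ for all $j$. Every $g\in G$ fixes $V_j$ for $j\ll0$, so it fixes all vertices. Thus $F$ lies in the fixed field of $\operatorname{Aut}(\overline F/K_L)$, which is $K_L$. ∎

## 4. From separatrices to circles

We now prove Proposition 2.5. Let $c$ be the given level and $p$ a saddle on it. For small $w>0$, let $O_w$ be a component of $\{D=c+w\}$ passing near $p$. This oval runs along a closed chain of separatrices. By coherence, the fields at the saddles combine into one analytic field $\xi$ along $O_w$. Parametrize $O_w$ by the time $\theta$ of $\xi$.

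**Lemma 4.1.** *For small $w>0$, the vertices $V_0,V_1$ extend from $O_w$ to elliptic functions of $\theta$.*

*Proof.* Near a separatrix, use the coordinates $(\theta,w)$, with $\theta$ measured from an analytic transversal. Then
$$V_{j+4n}(\theta,w)=V_j(\theta+n,w).$$
For $\theta\ll0$ the point lies in the chart of the initial saddle, where $x=x_0(w)\Lambda(w)^\theta$ and $y=w/x$. These formulas make sense for complex $\theta$. Similar formulas hold at the final saddle for $\theta\gg0$.

Hence, given a compact rectangle $Q\subset\mathbb C$ centered at $0$, there is an $L$ such that each $V_j$ with $|j|\ge L$ extends holomorphically to a neighborhood of $Q\times\{0\}$. By Theorem 3.1, $V_0$ and $V_1$ are rational differential expressions in $D$ and finitely many such $V_j$. So they extend meromorphically to a neighborhood of $Q\times\{0\}$.

Choose $Q$ so wide that its vertical sides lie in the two saddle charts, and higher than $2\pi/\log\Lambda(0)$. Fix a small $w>0$. Near the left side of $Q$, the functions $V_0,V_1$ have period $2\pi i/\log\Lambda(w)$. By the identity theorem they have this period in $Q$, so they extend to the whole vertical strip containing $Q$.

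Between consecutive separatrices, $O_w$ crosses a saddle chart. There $|x|$ and $|y|$ depend only on $\operatorname{Re}\theta$, so $V_0,V_1$ are again defined in a whole vertical strip. Going repeatedly around $O_w$, these strips cover $\mathbb C$. The resulting meromorphic functions have both a real and an imaginary period. ∎

The two coordinates of $V_0$ are therefore algebraically dependent. So $C_a$ lies on an irreducible real algebraic curve, and so does $C_b$. Let $\hat C_a,\hat C_b$ be the normalizations of their complex projective closures. A complex neighborhood of $\mathbb T$ embeds in $\hat C_a\times\hat C_b$.

**Lemma 4.2.** *The involution $\tau$ extends to a birational map of $\hat C_a\times\hat C_b$.*

*Proof.* Let $E_w$ be the quotient of $\mathbb C$ by the lattice of all common periods of $V_0$ and $V_1$. Consider the map $(V_0,V_1)\colon E_w\to\hat C_a\times\hat C_b$. Its image contains $O_w$ and the circle $\{xy=w,\ |x|=\sqrt w\}$ in the chart at $p$. These loops meet in one or two points. At each of them, $O_w$ crosses the circle in the direction of increasing $|x|$, so their intersection number is non-zero.

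Thus the normalized image has positive genus, and the map to it is a quotient by translations. By the choice of the lattice, it is an isomorphism. Since $\sigma$ and $\tau$ reverse $\xi_p$, they act on $E_w$ as reflections $\theta\mapsto\text{const}-\theta$.

We claim that, for all but countably many small $w>0$, the map $\tau$ is the only reflection of $E_w$ preserving $V_0$. If there is another one, some non-trivial translation of $E_w$ preserves $V_0$, and hence also $V_2=V_0\circ\sigma$. It cannot preserve $V_1$. So it takes $V_1$ to the other point at distance $\sqrt D$ from both $V_0$ and $V_2$, namely
$$W=V_0+V_2-V_1 .$$
If this happens for uncountably many $w$, then $W$ satisfies the equation of $C_b$ identically on $\mathbb T$. So Lemma 3.5 applies to $W$.

The vector $W$ is real, and at $p_0$ it equals $2V_0-V_1\ne V_{\pm1}$. Hence $\tau W=W$. It is also $\sigma$-invariant, so near $p$ it is a function of $D$. But then $C_a$ contains arcs of circles of all radii close to $\sqrt c$, which is absurd. This proves the claim.

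Let $\Sigma\subset\hat C_a\times\hat C_b\times\hat C_b$ be the Zariski closure of the image of $(V_0,V_1,V_{-1})$. It is an irreducible surface, defined over a countable algebraically closed field $k_0$, which we take large enough to define $D$ as well. Choose $w$ as in the claim, with $c'=c+w$ transcendental over $k_0$.

The components of $\Sigma\cap\{D=c'\}$ are conjugate over $k_0(c')$. One of them is the graph of $\tau$ on $E_w$. So each of them is the graph of the unique $A$-preserving reflection of a genus one component of $\{D=c'\}\subset\hat C_a\times\hat C_b$. It follows that $\Sigma\to\hat C_a\times\hat C_b$ has degree one. ∎

*Proof of Proposition 2.5.* Identify the plane with $\mathbb C$, and write $a,z$ for the complex coordinates of $A,B$. By Lemma 4.2, for all but finitely many $A\in C_a$, the involution $\tau$ induces an automorphism $\tau_A$ of $\hat C_b$ preserving
$$D(A,\cdot)=(z-a)(\bar z-\bar a).$$
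For generic $A$, the poles of this function form the set $\Pi$ of points at infinity of $\hat C_b$. Since $D_{st}(p)\ne0$, the automorphism $\tau_A$ varies with $A$. So infinitely many automorphisms preserve the finite non-empty set $\Pi$. This forces $\hat C_b=\mathbb P^1$ and $|\Pi|\le2$.

The real locus of $\mathbb P^1$ is connected, so it is $C_b$, and $\Pi$ consists of two conjugate points. Choose a coordinate $\eta$ in which the real locus is $|\eta|=1$ and $\Pi=\{0,\infty\}$. Then $z=\sum b_j\eta^j$ is a Laurent polynomial, and $\tau_A(\eta)=e^{2im}/\eta$, where $m$ ranges over an interval as $A$ moves. If $D_j$ is the coefficient of $\eta^j$ in $D(A,\cdot)$, invariance under $\tau_A$ means that
$$e^{ijm}D_j\in\mathbb R\quad\text{for all } j.\tag{6}$$

If $z$ had both positive and negative powers of $\eta$, the top coefficient $D_j$ would not depend on $A$, contradicting (6). So, after a similarity of the plane and possibly the change $\eta\mapsto1/\eta$,
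$$z=\eta^q+\dots+b_l\eta^l,\qquad 1\le l\le q,\quad b_l\neq0 .$$
For $j\geq1$ we have $D_j=\gamma_j-\bar ab_j$, where $\gamma_j=\sum_nb_{n+j}\bar b_n$. In particular, $\gamma_j=0$ for $j>q-l$, and $\gamma_{q-l}=\bar b_l$. Condition (6) for $j=q$ gives $\bar a=\varrho\, e^{-iqm}$ with $\varrho$ real. The other conditions become
$$\operatorname{Im}(\gamma_je^{ijm})=\varrho\,\operatorname{Im}(b_je^{i(j-q)m}),\qquad 0<j<q.\tag{7}$$

Suppose that $l<q$. Eliminating $\varrho$ between the cases $j=l$ and $j=q-l$ gives
$$\operatorname{Im}(\gamma_le^{ilm})\,\operatorname{Im}(b_{q-l}e^{-ilm})=-\big(\operatorname{Im}(b_le^{-i(q-l)m})\big)^2 .$$
Comparing degrees in $e^{im}$, we get $q=2l$. Then (7) gives $\varrho=-1$ for $j=l$, and $b_j=0$ for $l<j<q$. So $z$ is a function of $\eta^l$. As $\eta$ is a coordinate on the normalization, $l=1$.

Thus $z=\eta^2+b_1\eta$ and $a=-e^{2im}$, and by analyticity $C_a$ is the unit circle. For $\eta=e^{i(m+t)}$ we have $D=|2e^{im}\cos t+b_1|^2$. If $e^{im}$ is orthogonal to $b_1$, this equals $4\cos^2t+|b_1|^2$, which has four critical points. This contradicts admissibility.

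Therefore $z=\eta^q$, and $C_b$ is a circle. By symmetry, so is $C_a$. ∎

## 5. The zigzag porism

We say that an admissible pair has the *closing property* if every closed zigzag, unless it comes from a critical point of $D$, lies in a one-parameter family of closed zigzags with the same edge length and number of edges. By analyticity, this means that if $Z^n$ fixes a regular point of $D$, then it fixes the whole component through that point of the regular part of its level set. Integrability implies the closing property, since the Hamiltonian flow of $D$ commutes with $Z$.

**Theorem 5.1** (converse to the zigzag porism). *Let $C_a,C_b$ be an admissible pair, and suppose that some saddle of $D$ is the only critical point on its level. Then the closing property holds if and only if $C_a$ and $C_b$ are circles.*

*Proof.* Circles have the closing property by [10]. Conversely, let $p$ be the given saddle and $\ell$ a separatrix on its level. By Proposition 2.5, it suffices to show that $\ell$ is coherent.

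If $Y$ had a fixed point on $\ell$, it would fix all of $\ell$, contrary to hyperbolicity. So $\ell$ leaves $p$ along an unstable half-axis and returns along a stable one. The level curves in the quadrant between these half-axes close up after one passage along $\ell$.

Let $P_w$ be the point of a transversal to $\ell$ at which $D=D(p)+w$. Fix $N$ so that $Y^{\pm N}P_w$ lie in the chart at $p$. Consider the time taken by $\xi_p$ to go from $Y^NP_w$ to $Y^{-N}P_w$ through this quadrant. It is continuous in $w$ and tends to infinity as $w\to0$. So it is an integer $n=n(w)$ for a sequence of values $w\to0$.

For these $w$ we have $Y^{n+2N}P_w=P_w$. By the closing property, $Y^{-N}=Y^n\circ Y^N$ on the whole level curve. Near $Y^NP_w$, the map $Y^n$ is computed inside the chart and preserves $\xi_p$. Hence the two extensions of $\xi_p$ along $\ell$ agree on this level curve near $P_w$. These curves accumulate on $\ell$ and the extensions are analytic, so they coincide. ∎

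## 6. A remark on non-circular zigzags

The exceptional solution found in Section 4 is itself integrable. Take the unit circle and a limaçon,
$$A=-e^{is},\qquad B=e^{2it}+be^{it},\qquad b>2 .$$
Then $D=|b+e^{it}+e^{i(s-t)}|^2$. It is preserved by the involutions
$$\sigma(s,t)=\big(2\arg(-B(t))-s,\ t\big),\qquad \tau(s,t)=(s,\ s-t).$$
Both reverse $ds\wedge dt$, so $\tau\circ\sigma$ is Arnold-Liouville integrable. In the coordinates $t$ and $s-t$, the function $D$ is the squared distance between two unit circles with centers at distance $b$. In particular, it is Morse, and the only hypothesis of Theorem 2.1 that fails is admissibility. For edge lengths close to the maximum, each next vertex is still unique, so we get a zigzag porism in the usual sense.

Planarity is needed as well. Let $C_b$ be a circle in the horizontal plane of $\mathbb R^3$, with angular parameter $t$. Let $C_a$ be the curve
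$$A(s)=\Big(x_0+\alpha\cos s,\ \ y_0+\beta\sin s,\ \ \sqrt{R^2-\alpha^2\cos^2s-\beta^2\sin^2s}\,\Big),\qquad R>\alpha>\beta>0 .$$
This curve is not planar. It lies on a sphere centered in the horizontal plane, so $D$ is a trigonometric polynomial of degree one in each of $s$ and $t$. Whenever the pair is admissible, both involutions are therefore reflections in one angle, and they reverse $ds\wedge dt$. So the argument of [10] applies, and the zigzag map is integrable. Such pairs exist arbitrarily close to any admissible pair of coplanar circles.
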